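\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}

\title{Weinstein handle decompositions and Legendrian Kirby diagrams for the complements of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complement of a plane algebraic curve is a Stein surface. We compute a Legendrian Kirby diagram for this Stein structure from the braid monodromy, for every reduced affine curve and with no restriction on its singularities. The attaching circles are Libgober's relators, lifted to helicoids. The diagram has the same number of handles as Sugawara's smooth one.
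\end{abstract}

\section{Introduction}

Let $C=\{f=0\}$ be a reduced algebraic curve in $\bC^2$, and let $M$ be its complement. Libgober \cite{Lib} showed that the presentation of $\pi_1(M)$ given by the braid monodromy describes the homotopy type of $M$. Artal Bartolo, Carmona Ruber and Cogolludo Agust\'in \cite{ACC} recovered the embedded topology of a projective curve from its braid monodromy. Sugawara \cite{Sug} turned the braid monodromy into a smooth Kirby diagram of $M$, extending his work with Yoshinaga on real line arrangements \cite{SY}; see \cite{AKS} for an application. His diagram has $n$ $1$-handles and $\sum(m_i-1)$ $2$-handles. Here $n$ is the degree, and $m_i$ is the number of points that collide in the $i$-th singular fiber of a projection.

A smooth diagram does not record the Stein structure of $M$. For that one needs a Legendrian diagram. Such diagrams are known for various affine varieties \cite{CM} and for complements of smoothed toric divisors \cite{Acu}. The work closest to ours is that of Breen, Roy and Wang \cite{BRW}, who give an algorithm for the complement of a positive multisection in the $4$-ball. This corresponds to a smooth curve with simple tangencies. We know of no such result for curves with arbitrary singularities.

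In this paper we determine the Stein structure of $M$, up to deformation, for every $C$. The answer is as follows (Theorem \ref{thm:main}). Let $F=\{P(y)\neq0\}$ be a regular fiber. The boundary of the $1$-handlebody $F\times D^2$ contains a region of $F\times\bR$, which is foliated by the helicoids $z=\arg P(y)+\mathrm{const}$. Each of Libgober's relators, written in a suitable basis, lifts to a helicoid, where it is homotopic to a simple closed curve. These curves have an explicit Legendrian realization, and attaching Weinstein handles along it gives $M$. Thus Sugawara's handle count is attained by the Stein structure itself. For a generic projection it follows that the braid monodromy determines the Stein deformation class (Corollary \ref{cor:braid}). We do not treat projective curves without a line component (Remark \ref{rem:limits}).

The proof studies the function $f/x^K$ for large $K$. Its critical points then gather near the singular fibers, and the helicoids arise from its level curves. The function with $K=\deg f$ underlies the work of Dimca and Papadima \cite{DP}, and the use of polar curves goes back to L\^e \cite{Le}. Our passage from thimbles to Weinstein handles is in the spirit of Giroux and Pardon \cite{GP}.

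Section \ref{sec:braid} describes local braid monodromy by loops of polynomials. Section \ref{sec:handle} constructs the handle decomposition. Section \ref{sec:kirby} puts the attaching circles in a combinatorial form and gives examples.

\section{Braid monodromy and loops of polynomials}\label{sec:braid}

Let $D\subset\bC$ be a closed disk, and let $f(x,y)$ be a monic polynomial of degree $n$ in $y$ whose coefficients are holomorphic near $D$. Put $C=\{f=0\}$. Assume that the zeros of the discriminant in $D$ are finitely many interior points $p_1,\dots,p_N$, and that $f(p_i,\cdot)$ has exactly one multiple root. Let $m_i$ be its multiplicity. As in \cite{Sug}, every reduced algebraic curve has this form after a linear change of coordinates, with $D$ containing all zeros of the discriminant.

The $m_i$ roots $y_k$ that collide over $p_i$ are Puiseux series in $x-p_i$, and their differences have positive order. Hence, when $x$ runs counterclockwise along a small circle around $p_i$ with parameter $\theta$,
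\begin{equation}\label{eq:pair}
\partial_\theta\arg(y_k-y_l)>0\qquad(k\neq l).
\end{equation}
Take small disks $U_i$ centered at $p_i$ such that \eqref{eq:pair} holds on all concentric circles in $U_i$. We also require that, over $U_i$, these roots stay in a round disk $\Delta_i$ containing no other root. Choose $p_i'\in\partial U_i$ over which $\re y_1<\dots<\re y_{m_i}$. Let $\beta_i$ be the monodromy along $\partial U_i$, based at $p_i'$. It is a mapping class of the punctured disk $\Delta_i^*$ relative to the boundary.

By \eqref{eq:pair}, projection to the real axis presents $\beta_i$ as a positive word in the Artin generators $\sigma_j$. Every generator occurs, because the differences $y_k-y_l$ rotate without bound when the loop is iterated.

Let $*$ be the top point of $\Delta_i$. Take a vertical chord separating $y_j$ from $y_{j+1}$. Let $g_j\in\pi_1(\Delta_i^*,*)$ be the counterclockwise loop around the part of $\Delta_i$ on the left of this chord. Thus $g_j=e_1\cdots e_j$ in the standard meridians, with paths composed from left to right. Put
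\begin{equation}\label{eq:word}
w_{i,j}=g_j^{-1}\beta_i(g_j)\qquad(1\le j\le m_i-1).
\end{equation}
Choose a base point $p_0$ and arcs $s_i$ from $p_0$ to $p_i'$ which avoid the interiors of the disks $U_k$ and meet only at $p_0$. Number them counterclockwise. Transport along $s_i$ gives an embedding $\iota_i$ of $\Delta_i^*$ in the punctured fiber over $p_0$. The loops $\iota_i(w_{i,j})$ are Libgober's relators, written in the basis $g_j$.

We regard braids as loops of monic polynomials of degree $m\geq2$ with simple roots.

\begin{definition}
A loop $Q_\theta$ is \emph{positive} if $\partial_\theta\arg Q_\theta(y)>0$ whenever $Q_\theta'(y)=0$. A pair $(Q,\beta)$ is \emph{positive} if the braid $\beta$ is represented by a positive loop based at $Q$.
\end{definition}

Positivity is an open condition. Moving the base point along a positive loop gives a path of positive pairs. Positive loops are a special case of the P-fibered braids studied by Bode \cite{Bo}, and the construction in part (2) below follows Bode and Dennis \cite{BD}.

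\begin{lemma}\label{lem:positive}
\textup{(1)} A loop whose roots satisfy \eqref{eq:pair} is positive.

\textup{(2)} If $Q$ has real roots and $\beta$ is a positive word containing every $\sigma_j$, then $(Q,\beta)$ is positive.
\end{lemma}

\begin{proof}
(1) Let $Q_\theta'(c)=0$ and $t_k=|y_k-c|^{-2}$. Then $\sum t_k(y_k-c)=0$, and so
\[
\partial_\theta\arg Q_\theta(c)=\im\sum_k t_k\dot y_k\overline{(y_k-c)}
=\frac{1}{\sum t_k}\sum_{k<l}t_kt_l\im\bigl((\dot y_k-\dot y_l)\overline{(y_k-y_l)}\bigr)>0.
\]

(2) Near a polynomial with simple critical points, the critical values $v_k$ and the sum of the roots are local coordinates. Moving real roots along the real axis keeps each $\arg v_k$ constant. To realize $\sigma_j$, bring $y_j$ and $y_{j+1}$ close together, turn the small critical value $v_j$ once counterclockwise around $0$, and move the roots back. Along the resulting loop for $\beta$, each $\arg v_k$ is nondecreasing and has positive derivative on some open interval $I_k$. Choose a periodic function $\psi_k$ with $\psi_k(0)=0$ and with $\psi_k'>0$ outside a compact subinterval of $I_k$. Replacing $v_k$ by $v_ke^{\sqrt{-1}\ep\psi_k}$, for small $\ep>0$, gives a positive loop.
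\end{proof}

Let $Q$ have simple critical points $c_1,\dots,c_{m-1}$, with values $v_j$. Let $\Delta=\{|Q|\le R\}$, where $R>\max|v_j|$, and let $\Delta^*$ be $\Delta$ minus the roots. Denote by $a_j$ and $b_j$ the components through $c_j$ of
\[
\Delta\cap Q^{-1}(v_j\cdot[1,\infty))\qquad\text{and}\qquad Q^{-1}(v_j\cdot(0,1]),
\]
respectively. We call $Q$ \emph{regular} if no $a_j$ contains a second critical point. This holds if the $v_j$ have distinct arguments. For regular $Q$, the $a_j$ are disjoint arcs with ends on $\partial\Delta$, and each $b_j$ joins two roots. The arc $b_j$ crosses $a_j$ once and misses the other $a_k$.

\section{Weinstein handle decompositions}\label{sec:handle}

A strictly plurisubharmonic function $\Phi$ defines the Liouville form $\lambda_\Phi=-d\Phi\circ J$. Its Liouville field is the gradient of $\Phi$ for the associated K\"ahler metric. We call two Weinstein domains \emph{equivalent} if they are Weinstein homotopic after a diffeomorphism. For Stein domains this is the same as Stein deformation equivalence \cite{CE}.

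We also use compact domains with corners, with the Liouville field pointing out of every face. To obtain a Weinstein domain, round the corners, add to $\Phi$ a large multiple of a function increasing along the field in a collar, and take a level set in the collar as the boundary. This works in families.

\subsection{The Stein domain $W$}

Let $\Omega\subset D$ be a smoothly bounded open disk containing all $p_i$. Let $D_y=\{|y|<R_y\}$ contain all roots over $\overline\Omega$. A \emph{potential} on a disk with defining function $\varrho$ is a strictly subharmonic function of the form $-T\log(-\varrho)+A$, where $T>0$ and $A$ is smooth on the closed disk. For potentials $A_1$ on $\Omega$ and $A_2$ on $D_y$, the function
\[
\Phi=A_1(x)+A_2(y)-\log|f|
\]
is exhausting and strictly plurisubharmonic on $(\Omega\times D_y)\setminus C$.

\begin{lemma}\label{lem:stein}
The critical set of $\Phi$ is compact. A sublevel set $W$ containing it in its interior is independent of all choices up to equivalence. If $C$ is algebraic and $D$ contains all zeros of the discriminant, then $W$ is equivalent to the intersection of $M=\{tf(x,y)=1\}\subset\bC^3$ with a large ball.
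\end{lemma}

\begin{proof}
The critical points satisfy $2\partial_xA_1=f_x/f$ and $2\partial_yA_2=f_y/f$. The second equation keeps them away from $\partial D_y$, so $f_y/f$ is bounded on the critical set. Over a collar of $\partial\Omega$, this bound keeps them away from $C$, and the first equation then keeps them away from $\partial\Omega$. Thus $df/f$ is bounded on the critical set. By the \L ojasiewicz gradient inequality, $|df/f|\to\infty$ at $C$, which proves compactness. The bounds are locally uniform in the choices. Any two choices are joined by a path, so the domains are equivalent.

For the last claim, put $\Phi_0=|x|^2+|y|^2+|f|^{-2}$ and $\Phi_1=|x|^2+|y|^2-\log|f|$. Their differentials are semialgebraic. Both functions eventually increase along any semialgebraic arc that leaves every compact subset of $M$. By the curve selection lemma, no convex combination of $d\Phi_0$ and $d\Phi_1$ vanishes outside some compact set. Hence their high sublevel sets are equivalent. For the same reason, $d\Phi_1+s\,d|x|^2\neq0$ when $s\geq0$ and $|x|$ is large. We may therefore turn $|x|^2$ into a potential on a large disk, by adding a radial convex increasing function supported far out, without creating critical points. The same can then be done to $|y|^2$, since $f_y/f$ is small for large $y$.
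\end{proof}

Multiplying $f$ by the exponential of a holomorphic function of $x$ or of $y$ only changes the potentials. We will use this freedom.

\subsection{The $1$-handlebody and helicoidal links}

Put $P=f(p_0,\cdot)$ and $F=D_y\setminus\{P=0\}$. Let $u_2$ be a positive multiple of $-\log(R_y^2-|y|^2)$, and put $\mu=\lambda_{u_2}$. The function $\ep u_2-\log|P|$ gives $F$ the Liouville form $\ep\mu-d\arg P$. Take the product of a large compact piece of $F$ with a standard Liouville disk of area $2\pi K$. This is the Weinstein domain with one $0$-handle and $n$ $1$-handles. Its boundary contains the corresponding piece of $F\times\bR/2\pi K\bZ$, with contact form
\[
\alpha_\ep=dz-d\arg P+\ep\mu .
\]
We call $z$ the \emph{height}. The surfaces $z-\arg P\equiv\ell\pmod{2\pi}$ are the \emph{helicoids}, and $\ell$ is the \emph{level}. Each helicoid is a cyclic cover of $F$. We use the same terms in $F\times\bR$.

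\begin{definition}
A link is \emph{helicoidal} if each component $\delta_k$ lies on a helicoid, and this helicoid contains a closed curve that crosses $\delta_k$ once and meets the link nowhere else. We call such a curve \emph{dual} to $\delta_k$. Isotopies of helicoidal links are always taken through helicoidal links. The link is \emph{balanced} if $\oint_{\delta_k}\mu=0$ for all $k$.
\end{definition}

For small $\ep$, a balanced link has a \emph{Legendrian lift}, given on each component $(y(t),z(t))$ by
\begin{equation}\label{eq:lift}
t\longmapsto\Bigl(y(t),\ z(t)-\ep\int_0^t y^*\mu\Bigr).
\end{equation}

\begin{lemma}\label{lem:balance}
\textup{(1)} Every helicoidal link is isotopic to a balanced one. Isotopic balanced links are isotopic through balanced links.

\textup{(2)} Suppose that $\alpha_\ep$-Legendrian links $\Lambda_\ep$ converge in $C^1$ to a helicoidal link $\delta$ as $\ep\to0$. Then $\delta$ is balanced, and for small $\ep$ the link $\Lambda_\ep$ is Legendrian isotopic to the lift of $\delta$.
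\end{lemma}

\begin{proof}
(1) Let $\delta^s$ be a family of helicoidal links. Locally in $s$, choose $1$-forms $\nu_k$ supported near the dual curves, closed on each helicoid, with period $1$ on $\delta^s_k$ and $0$ on the other components. Patch the forms $-\sum_k(\oint_{\delta^s_k}\mu)\nu_k$ by a partition of unity in $s$. We obtain compactly supported forms $\nu^s$, closed on each helicoid, with $\oint_{\delta^s_k}(\mu+\nu^s)=0$. They vanish whenever $\delta^s$ is balanced.

Let $V^s$ be the vector field tangent to the helicoids that satisfies $d\mu(V^s,\cdot)=\nu^s$ on them. Under its flow, $\oint\mu$ changes at the constant rate $\oint\nu^s$. So its time-one map makes $\delta^s$ balanced.

(2) The closed form $dz-d\arg P$ has zero period on each component of $\Lambda_\ep$, and hence so does $\mu$. Thus $\delta$ is balanced, and $\Lambda_\ep$ is the lift of a balanced link that is $C^1$-close to $\delta$. The functional $\oint\mu$ is a submersion on immersed curves, so this link is joined to $\delta$ by balanced links close to $\delta$. Their lifts are embedded.
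\end{proof}

For a helicoidal link $\delta$, let $W(\delta)$ be the result of attaching Weinstein $2$-handles to the $1$-handlebody along the lift of a balanced representative, with $\ep$ small. If $\delta\subset F\times\bR$, we take $2\pi K$ larger than the range of heights. By Lemma \ref{lem:balance}, the equivalence class of $W(\delta)$ depends only on the isotopy class of $\delta$. The same proof allows $\mu$ to vary. Multiplying $P$ by $e^{\psi}$ is compensated by the shear $z\mapsto z+\im\psi$. So these auxiliary choices do not matter.

We now associate a helicoidal link to a positive pair $(Q,\beta)$ with $Q$ regular. Choose a positive loop $Q_\theta$ representing it, and take $R$ larger than the moduli of all its critical values. On $\{|Q_\theta(y)|\le R\}$ there is a lift $V$ of $\partial_\theta$ with the following properties:
\begin{itemize}
\item $V$ is tangent to the roots, and $VQ_\theta=0$ on the boundary;
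\item $V\arg Q_\theta>0$ at all other points.
\end{itemize}
Indeed, near critical points we take $V=\partial_\theta$. Elsewhere we solve $VQ_\theta=\sqrt{-1}\chi Q_\theta$, with $\chi>0$ inside and $\chi=0$ on the boundary. We then patch by a partition of unity.

The return map $\phi$ of $V$ fixes $\partial\Delta$ and represents $\beta$. It satisfies
\[
\arg Q\circ\phi=\arg Q+h,
\]
where $h>0$ in the interior of $\Delta^*$ and $h=0$ on $\partial\Delta$. Define
\begin{equation}\label{eq:block}
\delta_j=(a_j\times\{0\})\cup\{(\phi(y),h(y))\mid y\in a_j\}\subset\Delta^*\times\bR,
\end{equation}
with corners rounded. These are disjoint simple closed curves, and $\delta_j$ lies on the helicoid of $Q$ at level $-\arg v_j$. To get a dual curve, take two copies of $b_j$ at heights $0$ and $-2\pi$ and join them by spirals around the two end points. We call $\bigcup_j\delta_j$ the \emph{block} of $(Q,\beta)$.

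Homotopic essential simple closed curves on a surface are isotopic. Hence, when the levels are distinct, the isotopy class of the block depends only on $(Q,\beta)$. The general case follows by perturbing $Q$.

A \emph{marking} is an isotopy class of orientation-preserving embeddings $\iota\colon\Delta^*\to F$ that extend over the punctures, taking them to zeros of $P$. The function $\arg P\circ\iota-\arg Q$ has a continuous real branch $\psi$, and $(y,z)\mapsto(\iota(y),z+\psi(y))$ takes helicoids into helicoids. So a marked block is a helicoidal link in $F\times\bR$, defined up to isotopy. The \emph{stack} of marked blocks $B_1,\dots,B_N$ is their union after they have been translated vertically to lie far apart, in this order from bottom to top.

\subsection{The function $G$}

We begin with three normalizations.

\begin{lemma}\label{lem:unit}
After $f$ is replaced by $fe^{\tau y}$ for a suitable small $\tau$, the following holds for each $i$. All but finitely many directions at $p_i$ are interior to a small sector on which the $m_i-1$ critical values of $f(x,\cdot)$ that tend to $0$ have distinct arguments.
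\end{lemma}

\begin{proof}
For $x\neq p_i$ near $p_i$, the critical points $c_j$ solve $f_y/f=-\tau$. So they are simple for generic $\tau$, and the critical values satisfy $\partial_\tau\log v_j=c_j$. Suppose that $v_j/v_k$ were independent of $x$ for an open set of $\tau$, with $j\neq k$. Then $c_j-c_k$ would be independent of $x$ as well. It tends to $0$ as $x\to p_i$, so $c_j=c_k$, a contradiction.

Hence, for generic $\tau$, each $\log(v_j/v_k)$ is nonconstant. It is the sum of a rational multiple of $\log(x-p_i)$ and a Puiseux series. Its leading terms show that its imaginary part avoids $2\pi\bZ$ near $p_i$, on a sector around any direction outside a finite set.
\end{proof}

Second, extend each $s_i$ radially to $p_i$. Choose a real-analytic Jordan curve in $D$ that passes through all $p_i$ and encloses the rest of these arcs. We arrange that its outward normal at $p_i$ is one of the directions given by Lemma \ref{lem:unit}. The Riemann map of the enclosed domain extends across the curve, and we use it as the new coordinate $x$. By Lemma \ref{lem:stein}, we may then assume that
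\[
\Omega=\{|x|<R_x\},\qquad R_x>1,\qquad p_0=0,\qquad |p_i|=1,
\]
and that the extended arcs $s_i$ are homotopic to radii. Take $0<\arg p_1<\dots<\arg p_N<2\pi$.

Third, write $x=p_ie^\xi$ near $p_i$, and put $m=m_i$. The monic polynomials of degree $m$ form a versal unfolding of $y^m$ \cite{AGV}. So near the multiple root,
\[
f=\mathrm{const}\cdot Q_\xi(y'),
\]
where $Q_\xi$ is monic of degree $m$ and $Q_0=(y')^m$. Here $y'=y'(\xi,y)$ is a fiber coordinate, with $\partial y'/\partial y=1$ at the multiple root. Fix small disks $\Delta_\xi=\{|Q_\xi|\le R\}$. Then fix small $r>0$ and $0<\theta_0<\pi/3$ such that the following hold.
\begin{itemize}
\item For $|\xi|\le2r$, all critical points of $Q_\xi$ lie inside $\Delta_\xi$.
\item On $S=\{0<|\xi|\le2r,\ |\arg\xi|\le\theta_0\}$, its critical values $v_j(\xi)$ have distinct arguments.
\item Along $|\xi|=r/2$, its roots satisfy \eqref{eq:pair}.
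\end{itemize}
Let $\mathcal N_i$ be the union of these disks over $|\xi|\le2r$. Let $B_i$ be the block of the positive loop $Q_\xi$, $|\xi|=r/2$, based at $\xi=r/2$. We mark it by transport along the lower half circle to $\xi=-r/2$ and then along the radius to $x=0$.

\begin{theorem}\label{thm:handle}
$W$ is equivalent to $W(B)$, where $B$ is the stack of $B_1,\dots,B_N$.
\end{theorem}

The proof occupies the rest of this section. Choose $\ep_0>0$ such that the set $\{|f|\le\ep_0,\ |x|\le1/2\}$ stays away from $\partial D_y$ and has $f_y\neq0$. Choose $r_0\le1/4$ so small that, for $|x|\le r_0$,
\begin{equation}\label{eq:r0}
|f-P|<\ep_0/8,\qquad\text{and}\qquad\re\bigl((f_y/f)\overline{(P'/P)}\bigr)>0\ \text{ where }|P|=\ep_0/4 .
\end{equation}
Let $K$ be a large integer. In particular, we require $K>2|xf_x/f|$ on each of the following sets, whose closures are disjoint from $C$:
\begin{enumerate}
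\item[(i)] $\{|x|\le r_0,\ |P|\geq\ep_0/4\}$;
\item[(ii)] a collar of $\overline\Omega\times\partial D_y$;
\item[(iii)] $\{|f_y/f|\le1\}\setminus\bigcup_i\mathcal N_i$.
\end{enumerate}
Put
\[
G=f/x^K,\qquad H_j(\xi)=\log v_j(\xi)-K\xi .
\]
Along the $j$-th curve of fiberwise critical points, $\log G$ equals $H_j$ plus a constant independent of $j$. We have a Puiseux expansion $\log v_j=\rho_j\log\xi+\mathrm{const}+O(|\xi|^{\rho})$, with $\rho_j,\rho>0$.

\begin{lemma}\label{lem:critical}
For large $K$ the following hold.
\begin{enumerate}
\item[\textup{(1)}] Off $C\cup\{x=0\}$, the function $G$ has exactly one critical point for each pair $(i,j)$. It is nondegenerate and lies over a point $\xi_j\in S$ with $K\xi_j\to\rho_j$.
\item[\textup{(2)}] Let $\gamma_j$ be the curve through $\xi_j$ on which $\im H_j$ is constant and $\re H_j$ is maximal at $\xi_j$. It runs inside $S$ from $0$ to $|\xi|=2r$, and it crosses $|\xi|=r/2$ once, transversally.
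\item[\textup{(3)}] For $j\neq k$, we have $\im(H_j(\xi_j)-H_k(\xi_k))=\arg v_j(\xi)-\arg v_k(\xi)$ for some $\xi\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A critical point satisfies $f_y=0$ and $xf_x/f=K$. By (iii) it lies in some $\mathcal N_i$, where the equation becomes $K\xi=\rho_j+O(|\xi|^\rho)$. In the variable $\zeta=K\xi$, the function $H_j$ converges, up to an additive constant, to $\rho_j\log\zeta-\zeta$. The limit has a single critical point $\zeta=\rho_j$, which is nondegenerate. This proves (1).

For the limit function, the two curves of constant imaginary part through $\rho_j$ are the positive real axis and $\zeta=\rho_j\vartheta e^{\sqrt{-1}\vartheta}/\sin\vartheta$. Along the second one the real part increases away from $\rho_j$. Hence $H_j$ has a corresponding curve $\gamma_j^+$, which joins the two sides of $S$. On these sides,
\[
\im(H_j-H_j(\xi_j))=\pm(\rho_j\theta_0-K|\xi|\sin\theta_0)+O(|\xi|^\rho)+o(1).
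\]
This vanishes only near the ends of $\gamma_j^+$, where $\re H_j>\re H_j(\xi_j)$. So $\gamma_j$ never reaches the sides, and its two halves are separated by $\gamma_j^+$. As there is no other critical point, one half tends to $0$ and the other reaches $|\xi|=2r$. On $|\xi|=r/2$ we have $H_j'=-K+O(1)$, so every crossing is transverse and outward. This proves (2).

Finally, $\gamma_j$ meets $\gamma_k^+$. Evaluating $\im(H_j-H_k)$ at an intersection point gives (3).
\end{proof}

By (3), the critical values of $G$ with a given $i$ have distinct arguments. We multiply $f$ by $e^{q(x)}$, for a generic and very small polynomial $q$, so that all critical values have distinct arguments. This changes neither the arcs $a_j,b_j$ nor the estimates above.

Let $\|f\|$ be the maximum of $|f|$ on $\overline\Omega\times\overline{D}_y$, and put $G_\pm=\|f\|e^{\pm Kr}$. Then
\begin{equation}\label{eq:window}
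|G|\geq G_-\ \Rightarrow\ |x|\le e^{r},\qquad |G|\geq G_+\ \Rightarrow\ |x|\le e^{-r}.
\end{equation}
The critical values have moduli of order $K^{-\rho_j}$, so these moduli lie between $G_-$ and $G_+$. From now on $k$ denotes a pair $(i,j)$.

\subsection{The attachment of the $2$-handles}

For $|x|\geq r_0$, put
\[
u=u_1(x)+u_2(y),\quad u_1=-\log(R_x^2-|x|^2)-c\log|x|,\quad u_2=-\kappa\log(R_y^2-|y|^2).
\]
Here $c$ is chosen so that the radial derivative of $u_1$ vanishes at $r_0$, and $\kappa>0$ is small. Gradients are taken for the product K\"ahler metric of $u$. On $\{|x|=r_0,\ |P|\geq\ep_0/4\}$, condition (i) allows us to use the coordinates $y$ and
\[
z=K\arg x-\arg(f/P)\in\bR/2\pi K\bZ .
\]
In these coordinates, $z-\arg P\equiv-\arg G$.

\begin{proposition}\label{prop:attach}
The trajectories of $\nabla\log|G|$ leaving the $k$-th critical point sweep out a disk $T_k^+$, which ends transversally on $\{|x|=r_0,\ |P|>\ep_0/4\}$. For small $\ep$, the domain $W$ is equivalent to the $1$-handlebody with Weinstein handles attached along an $\alpha_\ep$-Legendrian link $\Lambda_\ep$. As $\ep\to0$, this link converges in $C^1$ to $\delta=\bigcup_k\partial T_k^+$.
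\end{proposition}

\begin{proof}
\emph{The disks.} Along a trajectory $\arg G$ is constant, so it cannot approach another critical point. On $\{|G|\geq G_-,\ |x|\geq r_0\}$, the function $\log|G|$ is bounded. Its gradient is bounded below away from the critical points, by (ii) and compactness. The metric is complete at $\partial D_y$. Hence each trajectory has finite length and reaches $|x|=r_0$.

Consider the hypersurface $|f|=\ep_0(1-2|x|)$ over $r_0\le|x|<1/2$. There the $x$-component of the gradient has size $O(K/r_0+1/|f|)$. The $y$-component increases $|f|$ at a rate of at least $\mathrm{const}/(\kappa|f|)$. So for small $\kappa$ no trajectory crosses into $|f|<\ep_0(1-2|x|)$. The trajectories therefore arrive at $|x|=r_0$ with $|f|\geq\ep_0/2$, and hence with $|P|>\ep_0/4$. They arrive transversally by (i).

\emph{The critical points.} Extend $K\log|x|+\ep u_1$ over $|x|\le r_0$ to a radial potential $A_\ep$, and put
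\[
\Phi_\ep=A_\ep(x)+\ep u_2(y)-\log|f| .
\]
Over $|x|\geq r_0$ we have $\Phi_\ep=-\log|G|+\ep u$. There its Liouville field $Z$ satisfies
\[
-\ep Z=\nabla\log|G|-\ep\nabla u .
\]
A critical point of $\Phi_\ep$ in this region has $|xf_x/f|\geq K$, so it is outside the collar (ii). It follows that $f_y/f=O(\ep)$, and by (iii) the point lies in some $\mathcal N_i$. There $d\log G=O(\ep)$, whereas $|d\log G|\to\infty$ at $C$. Thus, for small $\ep$, these critical points are just the perturbations of those of $G$, and they have index $2$. Stable manifolds of hyperbolic zeros depend smoothly on parameters. So the descending disks of $Z$ converge in $C^1$ to the $T_k^+$, and they end on a Legendrian link $\Lambda_\ep$.

\emph{The $1$-handlebody.} Put
\[
W_0=\{|x|\le r_0,\ |P|\geq\ep_0/4,\ |y|\le R_1\},
\]
where $R_1$ is close to $R_y$, depending on $\ep$. It contains all critical points of $\Phi_\ep$ over $|x|\le r_0$, since $f_y/f$ is bounded below where $|P|\le\ep_0/4$. For $0\le t\le1$, replace $f(x,y)$ by $f(tx,y)$ in $\Phi_\ep$. The Liouville field points out of $W_0$ for every $t$. On the three faces this follows from (i), from \eqref{eq:r0}, and from the choice of $R_1$, respectively.

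For $t=1$ we conclude that $W$ is obtained from $W_0$ by attaching Weinstein handles along $\Lambda_\ep$. For $t=0$, the domain $W_0$ is the product $1$-handlebody. On the face $|x|=r_0$, use the coordinate $z=K\arg x-\arg(f(tx,y)/P(y))$. The contact form is then $\alpha_\ep$ for every $t$. So $\Lambda_\ep$, kept fixed in the coordinates $(y,z)$, remains Legendrian throughout the deformation.
\end{proof}

\subsection{The attaching circles}

Each $\delta_k=\partial T_k^+$ is a simple closed curve on a helicoid, and these helicoids are distinct. So it is enough to find the homotopy class of each $\delta_k$ in its helicoid. The next proposition, with Proposition \ref{prop:attach} and Lemma \ref{lem:balance}(2), completes the proof of Theorem \ref{thm:handle}.

\begin{proposition}
The link $\delta$ is helicoidal and is isotopic to the stack of $B_1,\dots,B_N$.
\end{proposition}

\begin{proof}
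\emph{The opposite thimbles.} For $k=(i,j)$, put
\[
T_k^-=\Bigl(\bigcup_{\xi\in\gamma_j}\{\xi\}\times b_j(\xi)\Bigr)\cap\{|G|\geq G_-\}.
\]
On this surface $\arg G$ is constant, and the only critical point of $|G|$ is a nondegenerate maximum. By \eqref{eq:window} and $\theta_0<\pi/3$, it does not reach $|\xi|=2r$. So the $T_k^-$ are disjoint compact disks.

Take $r_1$ very small and $R_2$ very close to $R_y$. The restriction of $G$ to
\[
\{G_-\le|G|\le G_+,\ |x|\geq r_1,\ |y|\le R_2\}
\]
is a Lefschetz fibration with compact fibers. Indeed, the fibers are transverse to $|x|=r_1$ because $f_y\neq0$ there, and to $|y|=R_2$ by (ii).

Choose a vector field $Y$ which preserves $\arg G$, increases $|G|$ off the critical points, and is tangent to these two faces and to every $T_k^-$. Near a critical point, take the Euclidean gradient of $\log|G|$ in the coordinates given by
\[
\zeta_1^2=H_j(\xi)-H_j(\xi_j),\qquad\zeta_2^2=\log(Q_\xi/v_j(\xi)).
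\]
In these coordinates $T_k^-$ is the imaginary plane, so the local choices can be patched.

The flow of $Y$ pushes the complement of $\bigcup T_k^-$ into $\{|G|\geq G_+\}$. It takes a small meridian of $T_k^-$ to a loop homotopic to the vanishing cycle of the radial path. The vanishing cycle does not depend on the vector field, up to isotopy. It is therefore homotopic to $\delta_k$ within $\{|G|\geq G_+\}$; note that $|G|>G_+$ on $\delta_k$.

\emph{A transverse disk.} Trivialize the circles $\partial\Delta_\xi$, for $|\xi|\le2r$, by $Q_\xi^{1/m}$. Transport the arc $a_j(r/2)$ to $\xi=-r/2$ along both halves of the circle $|\xi|=r/2$, keeping its ends fixed in this trivialization. Over $S$, let it agree with $a_j(\xi)$ outside a thin collar of $\partial\Delta_\xi$. The arc sweeps out a rectangle. Each of its two ends traces a circle, which we fill with the constant section over $|\xi|\le r/2$. This gives a disk whose boundary lies over $\xi=-r/2$. Add the cylinder obtained by transporting that boundary along the radius to $x=0$, and call the resulting disk $E_k$.

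By construction, $\partial E_k$ is homotopic to the image of $a_j\cup\phi(a_j)$ under the marking of $B_i$. The disk $E_k$ is independent of $K$, misses $C$, and lies over $|x|\le e^{r/2}$. So $|G|>G_-$ on it when $K$ is large. By Lemma \ref{lem:critical}(2) and the duality of the arcs $a_j$ and $b_j$, it meets $T_k^-$ transversally in one point and misses the other $T_l^-$.

Push $E_k$, minus a small disk around that point, along $Y$. This shows that $\partial E_k$ is homotopic to $\delta_k$ in $\{|G|\geq G_+\}$. By \eqref{eq:window}, this set lies over $|x|<1$, where the complement of $C$ retracts to $F$.

\emph{The heights.} All these disks and homotopies lift to the infinite cyclic cover on which $\arg f$ is single-valued. We match their lifts at the critical point. On $T_k^+$, the function $K\arg x-\arg f$ is constant, equal to
\[
\ell_k=K\arg p_i-\im H_j(\xi_j)+\mathrm{const},
\]
where the last term is independent of $j$ and bounded in $K$. Hence $\delta_k$ is homotopic, in its helicoid, to the curve $z=\arg P+\ell_k$ over the lifted loop $\partial E_k$. At the two corners of that loop, the branch of $\arg Q$ equals $\arg v_j(r/2)$.

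Comparison with \eqref{eq:block} shows that this curve is the $j$-th component of $B_i$, translated vertically by
\[
K\arg p_i+\mathrm{const}+d_j,\qquad d_j=\arg v_j(r/2)-\im H_j(\xi_j).
\]
The numbers $d_j$ are bounded in $K$. So for large $K$ the curves with different $i$ lie far apart and in the right order. Isotope each $\delta_k$ to this position within its own helicoid.

It remains to shrink the $d_j$ linearly to zero. By Lemma \ref{lem:critical}(3) and the connectedness of $S$, the difference of two levels in one block stays between the same two consecutive multiples of $2\pi$. So this is an isotopy of helicoidal links.
\end{proof}

\section{Legendrian Kirby diagrams and examples}\label{sec:kirby}

The blocks in Theorem \ref{thm:handle} still involve the polynomials $Q_\xi$. We remove this dependence by handle slides.

We use the Hurwitz move for Weinstein Lefschetz fibrations; see \cite{GP,CM}. Let $\delta_1$ and $\delta_2$ be exact simple closed curves on a Liouville surface, lifted to its contactization with $\delta_1$ just below $\delta_2$. After a handle is attached along $\delta_2$, the lift of $\delta_1$ is Legendrian isotopic to the lift of its image under the right-handed Dehn twist along $\delta_2$, placed just above $\delta_2$. The isotopy is supported near the two curves. This applies here, because near a helicoid $\alpha_\ep=d\ell+\ep\mu$ is a contactization form.

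\begin{lemma}\label{lem:slide}
Suppose that two regular positive pairs are joined by a path of positive pairs, and carry a marking along the path. Replacing one marked block by the other in a stack $B$ does not change the equivalence class of $W(B)$.
\end{lemma}

\begin{proof}
Perturb the path so that the critical points are always simple and the arguments of the critical values coincide only finitely often. We may assume that they do so one pair at a time, transversally, and with different moduli. While the polynomial is regular, the block changes by an isotopy.

At a nonregular moment, say that $a_1$ runs into $c_2$. By the maximum principle, only one half of $a_1$ does so. Let $a_0$ be the path that comes from $\partial\Delta$ through $c_1$ and ends at $c_2$. Let $a_L$ and $a_R$ be the left and right halves of $a_2$, as seen on arrival at $c_2$.

Apply \eqref{eq:block} to the tripod $a_0\cup a_L\cup a_R$. Since $h>0$ in the interior, we obtain a graph embedded in one helicoid, with two vertices and three edges $\Theta_0,\Theta_L,\Theta_R$. The map $\phi$ preserves orientation, so the cyclic order of the edges is the same at both vertices. Hence $\Theta_0\cup\Theta_L$ can be perturbed to cross $\delta_2=\Theta_L\cup\Theta_R$ once. The right-handed twist along $\delta_2$ takes it to $\Theta_0\cup\Theta_R$.

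Now $\log Q$ is a conformal coordinate along $a_0$ between the two critical points, and $|Q|$ increases towards $c_2$. If $\arg v_1$ is slightly greater than $\arg v_2$, then $a_1$ passes on the left of $c_2$. In that case $\delta_1$ is homotopic to $\Theta_0\cup\Theta_L$, and its level $-\arg v_1$ is just below that of $\delta_2$. If $\arg v_1$ is slightly smaller, then $\delta_1$ is homotopic to $\Theta_0\cup\Theta_R$ and lies just above $\delta_2$. This is exactly the Hurwitz move.
\end{proof}

We can now state the main result. We return to the notation of Section \ref{sec:braid}, with $P=f(p_0,\cdot)$.

\begin{theorem}\label{thm:main}
Let $f$ be as in Section \ref{sec:braid}; in particular, $C$ may be any reduced algebraic curve in $\bC^2$. Choose real numbers $z_1<\dots<z_N$ sufficiently far apart. For $1\le j\le m_i-1$, choose $z_{i,j}$ with
\[
|z_{i,j}-z_i-\pi j|<\pi/2
\]
such that the helicoids through the points $(\iota_i(*),z_{i,j})\in F\times\bR$ are distinct. Lift the loop $\iota_i(w_{i,j})$ of \eqref{eq:word} to the helicoid through that point, starting there.

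Then the lift is closed, and it is freely homotopic in the helicoid to a simple closed curve $\delta_{i,j}$. These curves form a helicoidal link $\delta$, and $W$ is equivalent to $W(\delta)$. Thus the Stein structure of the complement is given by one $0$-handle, $n$ $1$-handles, and $\sum_i(m_i-1)$ Weinstein $2$-handles attached along the Legendrian link \eqref{eq:lift}.
\end{theorem}

\begin{proof}
Start with the pair defining $B_i$ in Theorem \ref{thm:handle}. We deform it through positive pairs in three steps, using Lemma \ref{lem:positive}(1).

First, interpolate linearly between the fiber coordinates $y'$ and $y$. This multiplies each difference of roots by a Puiseux series with constant term $1$. So \eqref{eq:pair} persists, provided $r$ was chosen small.

Second, deform the loop to a small circle in the original coordinate $x$, and move its base point within $U_i\setminus\{p_i\}$ to $p_i'$. Choose the path so that the marking becomes transport along $s_i$.

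Third, apply $y\mapsto\re y+\sqrt{-1}\,s\im y$ to the roots, with $s$ decreasing from $1$. This preserves \eqref{eq:pair} for $s>0$, and it preserves vertical lines. At $s=0$ the base polynomial $Q$ has distinct real roots. By Lemma \ref{lem:positive}(2), the pair $(Q,\beta_i)$ is positive too.

On the upper half plane, $\log Q$ is injective, with $0<\arg Q<m_i\pi$. For this branch, $\arg v_j=\pi(m_i-j)$, and the upper half of $a_j$ runs from $c_j$ to $\partial\Delta$ without returning to the real axis. The lower half is its mirror image. So $Q$ is regular, and the $a_j$ are isotopic to the vertical chords.

Orient $a_j$ downward. Then $a_j\cdot\phi(a_j)^{-1}$, joined to $*$ along the upper boundary, represents $g_j^{-1}\beta_i(g_j)=w_{i,j}$. The $j$-th curve of the block has height $z=\arg Q-\pi(m_i-j)$. It is therefore homotopic to the lift of $w_{i,j}$ that starts at height $\pi j+\mathrm{const}$.

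Finally, translate the components by less than $\pi/2$ each. Two components of a block can come to lie on one helicoid only if their indices have the same parity and they have been translated equally. In that case they and their dual curves keep their relative position. So the translation is an isotopy of helicoidal links. The result now follows from Theorem \ref{thm:handle} and Lemma \ref{lem:slide}.
\end{proof}

To draw the diagram, project a balanced representative of $\delta$ to the punctured plane $F$. This is the Lagrangian projection of the attaching link. At each crossing, the strand of greater height passes over the other. Along a relator, the height rises by $2\pi$ with each meridian and falls by $2\pi$ with each inverse meridian. The curves of a later singular fiber pass over those of all earlier ones.

For a generic projection, one does not need to know the particular positive words $\beta_i$.

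\begin{corollary}\label{cor:braid}
Assume that, for each $i$, either $m_i=2$ or the fiber over $p_i$ is tangent to no branch of $C$. Then Theorem \ref{thm:main} holds for any identification of $\Delta_i^*$ with a standard punctured disk under which $\beta_i$ is the half twist on $m_i$ strands times a positive braid. Such identifications exist. Hence the equivalence class of $W$ depends only on the braid monodromy, that is, on the ordered disks $\iota_i(\Delta_i)$ and the braids that they carry.
\end{corollary}

\begin{proof}
The identification of Section \ref{sec:braid} is of this kind. This is clear if $m_i=2$. Otherwise, write the roots as $y_*+(x-p_i)\tilde y_k$, where $y_*$ is the multiple root. Each difference $\tilde y_k-\tilde y_l$ either rotates positively or tends to a nonzero constant. So, for small $U_i$ and generic $p_i'$, the braid $\beta_i$ is the full twist times a positive braid.

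Two identifications differ by a braid $\gamma$. The full twist does not change a marking, so we may assume that $\gamma$ is positive. We use the following result of ElRifai and Morton \cite[Theorem 4.1]{EM}. If $\beta$ and $\gamma^{-1}\beta\gamma$ are both the half twist times a positive braid, then so is $s^{-1}\beta s$, where $s$ is the first factor in the left canonical form of $\gamma$. By induction, we may assume that $\gamma=s$ is a left divisor of the half twist.

Then $\beta=s\beta'$ with $\beta'$ positive. Move the base point along the part $s$ of the loop constructed in Lemma \ref{lem:positive}(2). It arrives arbitrarily close to $Q$, and the pair $(Q,\beta's)$ is positive. By openness we obtain a path of positive pairs from $(Q,s\beta')$ to $(Q,\beta's)$, which changes the marking by $s$. Now apply Lemma \ref{lem:slide}.
\end{proof}

\begin{example}[The curves $y^2=x^k$]
The local braid is $\sigma_1^k$, where $\sigma_1(e_1)=e_1e_2e_1^{-1}$ and $\sigma_1(e_2)=e_1$. There are two $1$-handles and one $2$-handle, with word
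\[
w=(e_2e_1e_2\cdots)(e_1e_2e_1\cdots)^{-1},
\]
where each bracket has $k$ letters. The attaching circle climbs $k$ turns of the helicoid around alternate punctures and descends along the other alternating route.

For $k=1$, its projection is a figure eight with one positive crossing. The Weinstein framing is one less than the writhe, so it is $0$, as in \cite{Sug}. For $k=2$, the projection is the Pochhammer contour and the complement is $(\bC^*)^2$. For $k=3$, we obtain the Stein structure on the complement of the cuspidal cubic.
\end{example}

\begin{example}[Line arrangements]
Let $C$ be any arrangement of $n$ complex lines, with a generic projection. At a point of multiplicity $m$, the local braid is the full twist, and the words are
\[
w_j=g_j^{-1}g_mg_jg_m^{-1}\qquad(1\le j\le m-1),
\]
where $g_m=e_1\cdots e_m$. Since $b_1(M)=n$ and $b_2(M)=\sum(m_i-1)$, the Weinstein decomposition of Theorem \ref{thm:main} has the least possible number of handles of each index.
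\end{example}

\begin{remark}\label{rem:limits}
Theorem \ref{thm:main} covers the complement of every projective curve that contains a line, since this line can be placed at infinity. For other projective curves, the exponent in $f/x^K$ must equal the degree. The critical points then need not lie near the singular fibers, and we do not know how to read a Legendrian diagram from the braid monodromy. Also, the number of handles is not minimal for every curve. For instance, the complement of the parabola is $\bC\times\bC^*$, which needs no $2$-handle.
\end{remark}

\end{document}
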